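\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Infl}{Infl}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sing}{\mathsf{sing}}
\DeclareMathOperator{\thick}{thick}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\Db}{\Der_{\mathrm{b}}}
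\newcommand{\Dperf}{\Der_{\mathrm{perf}}}
\newcommand{\Dperm}{\Der_{\mathrm{perm}}(G;R)}
\newcommand{\Dsing}{\Der^{\mathrm{sing}}}
\newcommand{\KInj}{\mathrm{K}(\Inj R)}
\newcommand{\hH}{^{\mathsf{h}H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\xto}[1]{\xrightarrow{#1}}

\begin{document}

\title[Detecting permutation modules]{Detecting permutation modules by cohomology:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balmer and Gallauer characterized the complexes built from permutation modules by the vanishing of their group cohomology in the singularity category of the coefficients.
We give a short proof of this theorem.
It rests on the splitting of complexes of free abelian groups, on a four-term exact sequence, and on an adjunction read in a Verdier quotient.
\end{abstract}

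\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\emph{We fix a finite group~$G$ and a left noetherian ring~$R$, commutative or not.}

\medbreak

Which finitely generated $RG$-modules can be built from permutation modules, using finitely many cones, shifts and direct summands?
In other words, how does one recognize the objects of the thick subcategory
\begin{equation}
\label{eq:Dperm}
\Dperm=\thick\{\,R(G/H)\mid H\le G\,\}
\end{equation}
of the bounded derived category~$\Db(RG)$?

Balmer and Gallauer~\cite{BG} answered this question for commutative~$R$.
A complex $X\in\Db(RG)$ has derived fixed points $X\hH\in\Der(R)$ for each subgroup $H\le G$.
To this usually unbounded complex they apply Krause's functor $\sing\colon\Der(R)\to\Dsing(R)$, with values in the big singularity category~\cite{Krause}, and obtain the \emph{cohomological singularity}
\[
\chi^H(X)=\sing(X\hH).
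\]
The purpose of this note is to give a short proof of their theorem.

\begin{Thm}[Theorem~\ref{Thm:main}]
\label{Thm:intro}
A complex $X\in\Db(RG)$ lies in~$\Dperm$ if and only if $\chi^H(X)=0$ for all $H\le G$.
It is enough that $X$ be perfect over~$R$ and that $\chi^H(X)=0$ for the Sylow subgroups~$H$ of~$G$.
\end{Thm}

This is \cite[Theorems~1.4 and~4.16]{BG}.
For regular~$R$ it says that permutation modules generate~$\Db(RG)$.
That case is due to Rouquier (see \cite[Theorem~1.4]{BG-resol}) and, in finite Krull dimension, was also proved by Mathew \cite[Theorem~A.4]{Mathew}.
For singular~$R$, the only earlier proof we know is the original one.
Let us compare the two arguments, one implication at a time.

To show that $\chi^H$ vanishes on permutation modules, Balmer and Gallauer approximate a projective resolution by bounded complexes of summands of permutation modules \cite[Corollary~5.3]{BG-resol}.
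This relies on the main construction of~\cite{BG-resol}, which involves Koszul complexes, tensor-induction and a separate treatment of the prime~$2$.
We observe instead that the cochain complex of a permutation module is defined over~$\bbZ$, and is therefore a direct sum of two-term complexes of free modules.

For the converse, they lift inflation and fixed points to homotopy categories of injectives, let the derived category of $RG$-bimodules act on left-bounded complexes of injective $RG$-modules, and use this action to recover a $p$-torsion complex from its cohomology when $G$ is a $p$-group.
They reduce to that case by inverting~$p$ and lifting complexes from~$R[1/p]$, see \cite[Corollary~2.26]{BG-resol}.
We need none of these constructions. Our argument is that, when the invariants of~$X$ vanish,
\begin{center}
modulo permutation modules, $X$ receives no non-zero map\\ from a set of generators of~$\Db(RG)$.
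\end{center}
The generators are the modules induced from modules with trivial action.
That they generate is elementary and has nothing to do with~$X$ or with singularities.
The vanishing of the maps comes from the adjunction defining~$X\hH$.

Several ideas are borrowed.
Testing $\sing(C)=0$ by factorizations through perfect complexes comes from \cite[Lemma~2.12]{BG} and goes back to Neeman \cite[\S\,2]{Neeman-loc}; we use one direction of this test, and prove it.
The d\'evissage giving the generators (transfer, and unipotence of $p$-groups modulo~$p$) is familiar from \cite{Mathew,BG-resol,BG}; our point is to run it with arbitrary $R$-modules as coefficients.
The passage to the quotient is modelled on the descent of adjunctions to Verdier quotients, as in Orlov \cite[Lemma~1.2]{Orlov}.
No result of \cite{BG} or~\cite{BG-resol} is used in the proof.
Beyond textbook algebra, we only quote Krause's construction of~$\sing$, which is needed to state the theorem.

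\medskip
Section~\ref{sec:background} isolates the two properties of~$\sing$ that we require.
The first one gives the necessity of the conditions, in Section~\ref{sec:inv}.
The second one gives their sufficiency, in Section~\ref{sec:main}.

\section{Recollections and preliminaries}
\label{sec:background}

\subsection*{Conventions}

Our notation is that of~\cite{BG}; in particular, differentials lower the degree.
For a left noetherian ring~$\Lambda$, we regard the bounded derived category $\Db(\Lambda)$ of finitely generated left modules as a full subcategory of the derived category $\Der(\Lambda)$ of all left modules.
The perfect complexes form $\Dperf(\Lambda)=\thick(\Lambda)$.
The symbols $\thick(-)$ and $\Loc(-)$ stand for the thick and the localizing subcategory generated by a class of objects.

\begin{Rec}
\label{Rec:Verdier}
Let $\cat{J}$ be a thick subcategory of a triangulated category~$\cat{T}$.
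Every morphism $W\to X$ in the Verdier quotient $\cat{T}/\cat{J}$ has the form $s^{-1}f$, for morphisms $f\colon W\to X'$ and $s\colon X\to X'$ of~$\cat{T}$ with $\cone(s)\in\cat{J}$.
A morphism of~$\cat{T}$ becomes zero in $\cat{T}/\cat{J}$ exactly when it factors through an object of~$\cat{J}$, and an object becomes zero exactly when it lies in~$\cat{J}$.
See \cite[\S\,2.1]{Neeman-book}.
\end{Rec}

\subsection*{The singularity functor}

\begin{Rec}
\label{Rec:sing}
Let $\KInj$ be the homotopy category of complexes of injective $R$-modules.
The canonical functor $\KInj\to\Der(R)$ has a fully faithful right adjoint~$Q_\rho$, given by K-injective resolution; for a left-bounded complex this is the usual injective resolution.
The functor $Q_\rho$ identifies $\Db(R)$ with the compact objects of~$\KInj$.
See \cite[Proposition~2.3, Remark~3.8 and Corollary~3.9]{Krause}.
Hence the essential image
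\[
\cat{J}:=Q_\rho(\Dperf(R))
\]
is a thick subcategory of compact objects.

By definition, $\Dsing(R)\subseteq\KInj$ consists of the acyclic complexes.
This inclusion has a left adjoint~$I_\lambda$, whose kernel is~$\Loc(\cat{J})$; see \cite[Theorem~4.2 and its proof]{Krause}.
One sets $\sing=I_\lambda\circ Q_\rho$.
So $\sing$ is an exact functor and, for $C\in\Der(R)$,
\begin{equation}
\label{eq:ker}
\sing(C)=0\quad\Longleftrightarrow\quad Q_\rho(C)\in\Loc(\cat{J}).
\end{equation}
\end{Rec}

\begin{Lem}
\label{Lem:sing}
Let $C$ be a complex of $R$-modules.
\begin{enumerate}[\rm(a)]
\item
\label{it:sum}
If $C=\bigoplus_n C(n)$, where the $C(n)$ are perfect complexes concentrated in degrees~$\le0$, then $\sing(C)=0$.
\item
\label{it:factor}
If $\sing(C)=0$, then each morphism $Y\to C$ in~$\Der(R)$ with $Y\in\Db(R)$ factors through a perfect complex.
\end{enumerate}
\end{Lem}

\begin{proof}
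\eqref{it:sum} Choose injective resolutions of the~$C(n)$ concentrated in degrees~$\le0$.
As $R$ is noetherian, their direct sum is an injective resolution of~$C$.
Therefore $Q_\rho(C)\cong\bigoplus_nQ_\rho(C(n))$ lies in~$\Loc(\cat{J})$.

\eqref{it:factor} Let $\cat{L}$ be the class of those $Z\in\KInj$ such that every morphism from a compact object to~$Z$ factors through an object of~$\cat{J}$.
It contains~$\cat{J}$ and is closed under shifts and, by compactness, under coproducts.
Consider an exact triangle $Z'\to Z\to Z''\to\Sigma Z'$ with $Z',Z''\in\cat{L}$, and a morphism $f\colon c\to Z$ with $c$ compact.
The composite $c\to Z''$ factors through some $c\to j$ with $j\in\cat{J}$.
Complete the latter to an exact triangle $c'\xto{u}c\to j\to\Sigma c'$.
Then $c'$ is compact and $fu$ lifts to~$Z'$, so $fu$ vanishes in $\KInj/\cat{J}$.
As $u$ is invertible in this quotient, $f$ vanishes there too, that is, $f$ factors through an object of~$\cat{J}$.
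Thus $Z\in\cat{L}$, and we have shown that $\Loc(\cat{J})\subseteq\cat{L}$.

By~\eqref{eq:ker} we now have $Q_\rho(C)\in\cat{L}$.
The claim follows since $Q_\rho(Y)$ is compact and $Q_\rho$ is fully faithful.
\end{proof}

\section{Cohomology of permutation modules}
\label{sec:inv}

We recall the invariant and show that it vanishes on~$\Dperm$.

\begin{Rec}
\label{Rec:adj}
Let $H\le G$. For an $R$-module~$N$, we write
\[
N(G/H):=\Ind_H^G\Infl_1^H N
\]
for the $RG$-module induced from~$N$ with trivial $H$-action.
For $N=R$ this is the permutation module~$R(G/H)$.
The functor $N\mapsto N(G/H)$ is exact, and left adjoint to the fixed-points functor~$(-)^H$.
Applying it degreewise, we get a left adjoint to the right-derived functor $(-)\hH$ of~$(-)^H$:
\begin{equation}
\label{eq:adj}
\Hom_{\Der(RG)}(Y(G/H),X)\cong\Hom_{\Der(R)}(Y,X\hH).
\end{equation}
This left adjoint sends $\Db(R)$ into~$\Db(RG)$, and $\Dperf(R)$ into $\thick(R(G/H))$.
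\end{Rec}

\begin{Rec}
\label{Rec:cochains}
Let $B\to\bbZ$ be the bar resolution over~$\bbZ H$.
For an $RG$-module~$M$, the object $M\hH$ is represented by the usual cochain complex
\[
\mathrm{C}(H,M)=\Hom_{\bbZ H}(B,M),
\]
whose term in degree~$-n$ is the $R$-module of functions $H^n\to M$, for $n\ge0$.
Indeed, an injective resolution $M\to E$ over~$RH$ gives $R$-linear quasi-isomorphisms
$\Hom_{\bbZ H}(B,M)\to\Hom_{\bbZ H}(B,E)\cong\Hom_{RH}(R\otimes_{\bbZ}B,E)\leftarrow E^H$.
\end{Rec}

\begin{Def}[\cite{BG}]
\label{Def:chi}
For $H\le G$, let $\chi^H\colon\Db(RG)\to\Dsing(R)$ be the exact functor $X\mapsto\sing(X\hH)$.
\end{Def}

\begin{Exa}
\label{Exa:trivial}
For $X\in\Db(RG)$, we have $\chi^1(X)=0$ if and only if the underlying complex $\Res^G_1X$ is perfect.
One direction is clear from~\eqref{eq:ker}.
For the other, apply Lemma~\ref{Lem:sing}\,\eqref{it:factor} to the identity of~$\Res^G_1X$.
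\end{Exa}

\begin{Prop}
\label{Prop:necessary}
For every $H\le G$, the functor $\chi^H$ vanishes on~$\Dperm$.
\end{Prop}

\begin{proof}
The kernel of~$\chi^H$ is thick, so we need only treat the permutation module~$R(A)$ on a finite $G$-set~$A$.
By Recollection~\ref{Rec:cochains}, we have
\[
R(A)\hH\cong R\otimes_{\bbZ}C,\qquad\text{where }C=\mathrm{C}(H,\bbZ(A))
\]
is a complex of finitely generated free abelian groups, concentrated in degrees~$\le0$.
The image of the differential $C_n\to C_{n-1}$ is free, so its kernel~$Z_n$ has a complement: $C_n=Z_n\oplus C'_n$.
Thus $C$ is the direct sum of its two-term subcomplexes $C'_{n+1}\to Z_n$.
Tensoring with~$R$ turns each of these into a perfect complex, and Lemma~\ref{Lem:sing}\,\eqref{it:sum} applies.
\end{proof}

\section{Proof of the theorem}
\label{sec:main}

It remains to prove the converse of Proposition~\ref{Prop:necessary}, and we begin with the generators.
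Let $\cat{F}$ be the set consisting of the trivial subgroup and the Sylow subgroups of~$G$.

\begin{Rec}
\label{Rec:transfer}
For $H\le G$ and an $RG$-module~$M$, the $RG$-linear maps
\[
M\xto{\ \eta\ }\Ind_H^G\Res^G_HM\xto{\ \epsilon\ }M,\qquad
\eta(m)=\sum_{gH\in G/H}g\otimes g^{-1}m,\quad\epsilon(g\otimes m)=gm,
\]
compose to multiplication by~$[G:H]$, and $\epsilon$ is surjective.
\end{Rec}

\begin{Lem}
\label{Lem:generate}
The modules $N(G/H)$, for $H\in\cat{F}$ and $N$ a finitely generated $R$-module, generate $\Db(RG)$ as a thick subcategory.
\end{Lem}

\begin{proof}
Let $\cat{T}$ be the thick subcategory that they generate.
It suffices to show that $\cat{T}$ contains every finitely generated $RG$-module~$M$.

Suppose first that $G$ is a $p$-group, of order~$q$, and let $\mathfrak{m}$ be the kernel of the augmentation $\bbZ G\to\Fp$.
The augmentation ideal of~$\Fp G$ is nilpotent, so a power of~$\mathfrak{m}$ is contained in~$p\,\bbZ G$, and a higher one in~$q\,\bbZ G$.
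If $qM=0$, the $RG$-submodules $\mathfrak{m}^iM$ therefore form a finite filtration of~$M$.
Its subquotients have trivial action, so they are of the form~$N(G/G)$, and $M\in\cat{T}$.
For arbitrary~$M$, take $H=1$ in Recollection~\ref{Rec:transfer}.
Since $\epsilon$ is onto and $\epsilon\eta=q$, the map $(x,m)\mapsto x+\eta(m)$ sits in the middle of an exact sequence
\begin{equation}
\label{eq:four}
0\to\Ker(M\xto{q}M)\to\Ker(\epsilon)\oplus M\to\Ind_1^G\Res^G_1M\to M/qM\to0,
\end{equation}
whose first map is $m\mapsto(-\eta(m),m)$ and whose last map is induced by~$\epsilon$.
The two outer terms are killed by~$q$, hence lie in~$\cat{T}$, and the third term is of the form~$N(G/1)$.
So the second term lies in~$\cat{T}$, and so does its summand~$M$.

Now let $G$ be arbitrary and $S\in\cat{F}$.
By the case just treated, $\Res^G_SM$ lies in the thick subcategory generated by the modules $N(S/1)$ and~$N(S/S)$.
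Inducing, we get $\Ind_S^G\Res^G_SM\in\cat{T}$.
The indices $[G:S]$, for $S\in\cat{F}$, have greatest common divisor~$1$.
By Recollection~\ref{Rec:transfer}, $M$ is therefore a direct summand of $\bigoplus_{S\in\cat{F}}\Ind_S^G\Res^G_SM$.
\end{proof}

We are ready for the theorem. The first three conditions are those of \cite[Theorem~4.16]{BG}, and the fourth one comes with the proof.

\begin{Thm}
\label{Thm:main}
For a finite group~$G$, a left noetherian ring~$R$ and a complex $X\in\Db(RG)$, the following four conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item
\label{it:perm}
$X\in\Dperm$.
\item
\label{it:all}
$\chi^H(X)=0$ for every subgroup $H\le G$.
\item
\label{it:Sylow}
$\Res^G_1X$ is perfect, and $\chi^H(X)=0$ for every Sylow subgroup $H\le G$.
\item
\label{it:small}
$X$ lies in $\cat{P}:=\thick\{\,R(G/H)\mid H\in\cat{F}\,\}$.
\end{enumerate}
\end{Thm}

\begin{proof}
The implication \eqref{it:small}$\Rightarrow$\eqref{it:perm} is clear, \eqref{it:perm}$\Rightarrow$\eqref{it:all} is Proposition~\ref{Prop:necessary}, and \eqref{it:all}$\Rightarrow$\eqref{it:Sylow} follows from Example~\ref{Exa:trivial}.

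Assume~\eqref{it:Sylow}, so that $\chi^H(X)=0$ for all $H\in\cat{F}$ by Example~\ref{Exa:trivial}.
Consider the Verdier quotient $\cat{Q}=\Db(RG)/\cat{P}$. We claim that
\begin{equation}
\label{eq:orth}
\Hom_{\cat{Q}}(Y(G/H),X)=0\qquad\text{for all }H\in\cat{F}\text{ and }Y\in\Db(R).
\end{equation}
An element of this group is a fraction $s^{-1}f$, given by morphisms
\[
Y(G/H)\xto{\ f\ }X'\xleftarrow{\ s\ }X
\]
in~$\Db(RG)$ with $\cone(s)\in\cat{P}$.
Proposition~\ref{Prop:necessary} gives $\chi^H(\cone(s))=0$, whence $\chi^H(X')\cong\chi^H(X)=0$.
By Lemma~\ref{Lem:sing}\,\eqref{it:factor}, the morphism $Y\to(X')\hH$ adjoint to~$f$ factors through a perfect complex~$P$.
By naturality of~\eqref{eq:adj}, $f$ itself factors through~$P(G/H)$, which belongs to~$\cat{P}$.
So $f$ vanishes in~$\cat{Q}$, and \eqref{eq:orth} is proved.

The objects $W\in\Db(RG)$ such that $\Hom_{\cat{Q}}(\Sigma^nW,X)=0$ for all $n\in\bbZ$ form a thick subcategory.
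By~\eqref{eq:orth} it contains the generators of Lemma~\ref{Lem:generate}, hence it contains~$X$.
Thus $\id_X=0$ in~$\cat{Q}$, which means that $X\in\cat{P}$.
\end{proof}

\begin{Rem}
When $\Db(R)=\Dperf(R)$, for instance when $R$ is commutative and regular, Lemma~\ref{Lem:generate} alone yields $\Dperm=\Db(RG)$.
This is the result of Rouquier and Mathew mentioned in the introduction.
\end{Rem}

\begin{Rem}
The variant with elementary abelian subgroups \cite[Remark~4.17]{BG} can be obtained in the same way, at the cost of one outside result.
By work of Carlson~\cite{Carlson}, see also Carlson--Iyengar~\cite{CI}, $\Db(\Fp G)$ is generated as a thick subcategory by modules induced from elementary abelian $p$-subgroups~$E$.
We may take $E$ maximal and, as $\Fp$ is the only simple $\Fp E$-module, we may take these generators to be the~$\Fp(G/E)$.
Now the proof of Lemma~\ref{Lem:generate} only uses the modules $N(G/1)$, and the modules $N(G/S)$ with $S$ a Sylow $p$-subgroup and $pN=0$.
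Applying the exact functor $N\otimes_{\Fp}-$ shows that such an $N(G/S)$ lies in the thick subcategory generated by the~$N(G/E)$.
So the lemma remains true if, in the definition of~$\cat{F}$, the Sylow subgroups are replaced by the maximal elementary abelian $p$-subgroups, for all primes~$p$.
With the same replacement in~\eqref{it:Sylow}, the proof of Theorem~\ref{Thm:main} goes through unchanged.
\end{Rem}

\begin{thebibliography}{Nee01}

\bibitem[BG22]{BG}
P.~Balmer and M.~Gallauer,
\emph{Permutation modules and cohomological singularity},
Comment. Math. Helv. \textbf{97} (2022), no.~3, 413--430.
Numbering as in arXiv:2009.14093.

\bibitem[BG23]{BG-resol}
P.~Balmer and M.~Gallauer,
\emph{Finite permutation resolutions},
Duke Math. J. \textbf{172} (2023), no.~2, 201--229.
Numbering as in arXiv:2009.14091.

\bibitem[Car00]{Carlson}
J.~F. Carlson,
\emph{Cohomology and induction from elementary abelian $p$-subgroups},
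Q. J. Math. \textbf{51} (2000), 169--181.

\bibitem[CI15]{CI}
J.~F. Carlson and S.~B. Iyengar,
\emph{Thick subcategories of the bounded derived category of a finite group},
Trans. Amer. Math. Soc. \textbf{367} (2015), 2703--2717.

\bibitem[Kra05]{Krause}
H.~Krause,
\emph{The stable derived category of a noetherian scheme},
Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem[Mat15]{Mathew}
A.~Mathew,
appendix to D.~Treumann, \emph{Representations of finite groups on modules over $K$-theory},
arXiv:1503.02477 (2015).

\bibitem[Nee92]{Neeman-loc}
A.~Neeman,
\emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem[Nee01]{Neeman-book}
A.~Neeman,
\emph{Triangulated categories},
Annals of Mathematics Studies, vol.~148, Princeton University Press, 2001.

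\bibitem[Orl04]{Orlov}
D.~Orlov,
\emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models},
Proc. Steklov Inst. Math. \textbf{246} (2004), 227--248.

\end{thebibliography}

\end{document}
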